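\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Z}{Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
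\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\begin{document}

\title[Trace ideals and centers without faithfulness]{Trace Ideals and Centers of Endomorphism Rings without Faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindo identified the center of the endomorphism ring of a faithful reflexive module over a commutative Noetherian ring with the endomorphism ring of its trace ideal. It is shown that her map is a universal homeomorphism for every reflexive module, and that her companion result for duals holds up to universal homeomorphism for every finitely generated module. The latter is an isomorphism for all modules exactly when the total ring of quotients is a principal ideal ring. The corresponding problem for torsionless modules is also solved, and an application to rigid modules is given.
\end{abstract}

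\maketitle

\section{Introduction}

Fix a commutative Noetherian ring $R$ and a finitely generated $R$-module $M$, and write $M^*=\Hom_R(M,R)$. The images of the maps in $M^*$ generate the trace ideal $\tau_R(M)$. Our subject is how much of the center $\Z(\End_R(M))$ can be recovered from this ideal.

The starting point is a theorem of Lindo \cite[3.9, 3.21, 3.23]{Lindo}. She constructs isomorphisms of $R$-algebras
\begin{equation}\label{L1}
\End_R(\tau_R(M))\cong \Z(\End_R(M))
\end{equation}
when $M$ is reflexive and faithful, and
\begin{equation}\label{L2}
\End_R(\tau_R(M))\cong\End_R(\tau_R(M^*))\cong \Z(\End_R(M^*))
\end{equation}
when $\tau_R(M)$ has positive grade. She also notes that \eqref{L1} needs no faithfulness over a reduced ring \cite[3.11]{Lindo}. In each of these cases $M$ is zero or has a free summand at every associated prime of $R$. Lyle \cite{Lyle} extended \eqref{L1} to the trace of $M$ in a second module $C$, such as a canonical module. He assumes that, locally at associated primes, $R$ or $C$ is a summand of a sum of copies of $M$. Dey and Lyle \cite{DL} proved a partial converse to \eqref{L1}.

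We make no assumption at the associated primes. Recall that a finite extension of rings is a universal homeomorphism if it induces a bijection on prime ideals and purely inseparable extensions of residue fields. The first result is contained in Theorem \ref{main} and Corollaries \ref{reflexive} and \ref{three}.

\begin{Theorem}
Let $R$ be a Noetherian ring and $M$ a finitely generated $R$-module.
\begin{enumerate}
\item If $M$ is reflexive, the canonical injection
\[\sigma\colon \End_R(\tau_R(M))\longrightarrow \Z(\End_R(M))\]
is a universal homeomorphism. It is bijective if and only if it is bijective at each associated prime of $R$. If $R$ has prime characteristic $p$, there is a power $q$ of $p$, independent of $M$, such that the $q$th power of every central endomorphism lies in the image of $\sigma$.
\item For arbitrary $M$, the centers of $\End_R(\tau_R(M))$, $\End_R(\tau_R(M^*))$ and $\End_R(M^*)$ are connected by canonical universal homeomorphisms.
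\end{enumerate}
\end{Theorem}

Section \ref{centers} proves this for traces in an arbitrary module. The conclusion cannot be strengthened to an isomorphism, even modulo nilpotent elements; see Example \ref{cusp}.

Section \ref{principal} determines the rings over which \eqref{L2} is true with its hypothesis deleted. We write $Q(R)$ for the total ring of quotients.

\begin{Theorem}
The isomorphisms \eqref{L2} hold for all finitely generated $R$-modules if and only if $Q(R)$ is a principal ideal ring. When $Q(R)$ is Gorenstein, this is also equivalent to \eqref{L1} holding for all finitely generated reflexive modules.
\end{Theorem}

This applies, for instance, to every hypersurface, reduced or not. For Artinian Gorenstein rings the statement is essentially the classical description of commutative balanced rings; see Camillo \cite{Camillo}, and also \cite{DF}. Along the way we strengthen a theorem of Alamelu \cite{Alamelu} and Cox \cite{Cox} on commutative endomorphism rings of ideals.

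In Section \ref{torsionless} both hypotheses of \eqref{L1} are relaxed at once.

\begin{Theorem}
The isomorphism \eqref{L1} holds for all finitely generated torsionless $R$-modules if and only if $Q(R)$ is a principal ideal ring and each localization of $R$ at a maximal ideal is a normal domain or a Gorenstein ring of dimension at most one.
\end{Theorem}

Section \ref{gorenstein} removes faithfulness from Lindo's theorem on rigid modules. It ends with the case we leave open: when $Q(R)$ is not Gorenstein, we do not classify the rings over which \eqref{L1} holds for all reflexive modules.

\section{Trace Ideals}\label{trace}

From now on rings denoted $R$ are commutative and Noetherian, and modules are finitely generated. A module is \emph{torsionless} if it embeds in a free module. We use freely the equality $\Ass\Hom_R(M,C)=\Supp M\cap\Ass C$; see \cite[Exercise 1.2.27]{BH}.

\begin{definition}\label{notation}
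Given $R$-modules $M$ and $C$, set
\[H=\Hom_R(M,C),\qquad \tau=\tau_C(M)=\sum_{\alpha\in H}\alpha(M),\qquad \cP=\Supp M\cap\Ass C.\]
Let $K$ be the kernel of the evaluation map $\vartheta\colon H\otimes_RM\to\tau$. For $g\in\End_R(H)$ define $\psi_g\colon H\otimes_RM\to C$ by $\psi_g(\alpha\otimes x)=g(\alpha)(x)$. Ideals of the form $\tau_R(M)$ are called \emph{trace ideals}.
\end{definition}

All of these constructions commute with localization. The properties below are variants of results in \cite[Sections 2 and 3]{Lindo} and \cite[Section 3]{Lyle}; the use of the kernel of the evaluation map follows Lyle.

\begin{proposition}\label{basic}
In the notation of Definition \ref{notation}, the following hold.
\begin{enumerate}
\item $H=\Hom_R(M,\tau)$ and $\End_R(\tau)=\Hom_R(\tau,C)$.
\item The rule $\rho(h)(\alpha)=h\alpha$ defines an injective homomorphism of $R$-algebras $\rho\colon\End_R(\tau)\to\End_R(H)$.
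\item $\Ass\tau=\Ass H=\cP$.
\item An endomorphism $g$ of $H$ is in the image of $\rho$ if and only if $\psi_g(K)=0$. Consequently $\Ass(\Coker\rho)\subseteq\cP$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): The first equality is clear. If $h\colon\tau\to C$ and $\alpha\in H$, then $h\alpha\in H$, so $h(\tau)\subseteq\tau$.

(ii): The images of the maps in $H$ generate $\tau$, so $\rho$ is injective.

(iii): We know that $\Ass H=\cP$. The module $\tau$ is a submodule of $C$ and a quotient of a sum of copies of $M$, so $\Ass\tau\subseteq\cP$. By (i), $H$ embeds in a sum of copies of $\tau$, which gives the other inclusion.

(iv): One has $g=\rho(h)$ exactly when $\psi_g=h\vartheta$. By (i), such an $h$ exists exactly when $\psi_g(K)=0$. Thus $\Coker\rho$ embeds in $\Hom_R(K,C)$, and $\Supp K\subseteq\Supp M$.
\end{proof}

\begin{remark}\label{sigma}
Call $M$ \emph{$C$-reflexive} if the natural map $M\to\Hom_R(H,C)$ is bijective. Examples are reflexive modules, with $C=R$, and maximal Cohen--Macaulay modules over a Cohen--Macaulay local ring, with $C$ a canonical module. For such an $M$, the composite
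\[\Hom_R(M,M)\cong\Hom_R(M,\Hom_R(H,C))\cong\Hom_R(H,H)\]
sends $f$ to $\alpha\mapsto\alpha f$ and is an anti-isomorphism of algebras. Composition on the left commutes with composition on the right, so the image of $\rho$ is central. Hence $\End_R(\tau)$ is commutative, and $\rho$ corresponds to an injection
\[\sigma\colon\End_R(\tau)\longrightarrow\Z(\End_R(M))\]
with $\alpha\sigma(h)=h\alpha$ for all $\alpha\in H$. For $C=R$ this is Lindo's map.
\end{remark}

\section{Centers of Endomorphism Rings}\label{centers}

For an $R$-module $N$ we abbreviate $\Z(\End_R(N))$ to $\cZ(N)$. We say that $N$ has the \emph{double centralizer property} if $R\to\cZ(N)$ is surjective.

\begin{remark}\label{commutators}
Taking commutators with generators $g_1,\dots,g_n$ of the $R$-module $\End_R(N)$ gives an exact sequence
\[0\longrightarrow\cZ(N)\longrightarrow\End_R(N)\longrightarrow\End_R(N)^n.\]
Thus $\cZ(N)$ commutes with localization, and $\Ass(\End_R(N)/\cZ(N))\subseteq\Ass N$.
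\end{remark}

\begin{remark}\label{summand}
If $R/\Ann_R(N)$ is a direct summand of $N$, then $N$ has the double centralizer property. Indeed, let $e$ generate the summand. A central $z$ commutes with the projection onto $Re$, so $ze=re$ for some $r\in R$. Every $x\in N$ is the image of $e$ under an endomorphism, so $zx=rx$.
\end{remark}

A finite extension $A\subseteq B$ of commutative rings is a universal homeomorphism if and only if any two homomorphisms from $B$ to a field that agree on $A$ are equal; see \cite[Tags 01S4, 04DF]{Stacks}. This condition is preserved by flat base change. It implies that every idempotent of $B$ lies in $A$, since idempotents correspond to open and closed subsets of the spectrum.

The next lemma is what replaces a free summand at an associated prime. Maps from the top of a module to its socle are a familiar tool in the study of double centralizers over Artinian rings.

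\begin{lemma}\label{socle}
Let $(R,\m,k)$ be local and $N$ a module with $\Soc N\neq0$. For each $z\in\cZ(N)$ there is an $r\in R$ such that
\[(z-r)N\subseteq\m N\qquad\text{and}\qquad(z-r)\Soc N=0.\]
\end{lemma}

\begin{proof}
For $\lambda\in\Hom_R(N,k)$ and $s\in\Soc N$, the map $x\mapsto\lambda(x)s$ is an endomorphism of $N$. It commutes with $z$, so
\[\lambda(x)\,zs=\lambda(zx)\,s\qquad\text{for all }x\in N.\]
Choose $\lambda$ and $x$ with $\lambda(x)=1$, and let $r$ lift $\lambda(zx)$. Then $zs=rs$ for all $s\in\Soc N$. Taking $s\ne0$ now gives $\lambda(zx)=r\lambda(x)$ for all $\lambda$ and $x$, that is, $(z-r)N\subseteq\m N$.
\end{proof}

\begin{proposition}\label{criterion}
Let $N$ be an $R$-module and $A$ an $R$-subalgebra of $B=\cZ(N)$. If $\Ass_R(B/A)\subseteq\Ass_R N$, then $A\subseteq B$ is a universal homeomorphism.
\end{proposition}

\begin{proof}
Suppose $\varphi_1,\varphi_2\colon B\to L$ are distinct homomorphisms to a field that agree on $A$. Let $\p$ be the kernel of their common restriction to $R$, and choose the pair so that $\p$ is minimal. We may assume that $L$ is algebraically closed and, after localizing, that $R$ is local with maximal ideal $\p$.

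Suppose first that $\p\in\Ass N$. By Lemma \ref{socle}, each $z\in B$ has the form $r+\nu$ with $r\in R$ and $\nu N\subseteq\p N$. By the Cayley--Hamilton theorem a power of $\nu$ lies in $\p B$. So $\varphi_1(\nu)=0=\varphi_2(\nu)$, whence $\varphi_1=\varphi_2$, a contradiction.

Therefore $\p\notin\Ass(B/A)$, and some $a\in\p$ is a nonzerodivisor on $B/A$. By the minimality of $\p$, the extension $A_a\subseteq B_a$ is a universal homeomorphism. Let $R'$ be a strict henselization of $R$, with residue field $k'$, and set $A'=A\otimes_RR'$ and $B'=B\otimes_RR'$. Since $R'$ is flat, $A'_a\subseteq B'_a$ is a universal homeomorphism and $a$ is a nonzerodivisor on $B'/A'$. If $e\in B'$ is idempotent, the first fact gives $a^ne\in A'$ for some $n$, and the second gives $e\in A'$.

Fix an embedding of $k'$ in $L$ over $R/\p$. The $\varphi_i$ extend to homomorphisms of $R'$-algebras $B'\to L$ that agree on $A'$, and hence on all idempotents. As $R'$ is henselian, $B'$ is a finite product of local rings \cite[Tag 04GG]{Stacks}. Both extensions therefore factor through the same local factor, and then through its residue field. That field is finite over the separably closed field $k'$, so it has only one $k'$-embedding in $L$. Again $\varphi_1=\varphi_2$, a contradiction.
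\end{proof}

\begin{theorem}\label{main}
Let $M$ and $C$ be $R$-modules. In the notation of Section \ref{trace}, set
\[A=\{h\in\End_R(\tau)\mid\rho(h)\in\cZ(H)\}.\]
\begin{enumerate}
\item The associated primes of $\End_R(\tau)/A$ and of $\cZ(H)/\rho(A)$ lie in $\cP$. In particular, $\rho$ maps $\End_R(\tau)$ isomorphically onto $\cZ(H)$ if and only if it does so after localization at each prime in $\cP$.
\item The ring $A$ is contained in $\cZ(\tau)$, and both maps
\[\cZ(\tau)\longleftarrow A\overset{\rho}{\longrightarrow}\cZ(H)\]
are universal homeomorphisms.
\item If $R$ has prime characteristic $p$, there is a power $q$ of $p$, depending only on $R$ and $C$, such that $z^q\in\rho(A)$ for all $z\in\cZ(H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): By the definition of $A$ there are embeddings
\[\End_R(\tau)/A\hookrightarrow\End_R(H)/\cZ(H)\qquad\text{and}\qquad\cZ(H)/\rho(A)\hookrightarrow\Coker\rho.\]
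Apply Remark \ref{commutators} and Proposition \ref{basic}(iii),(iv).

(ii): Since $\rho$ is an injective ring homomorphism, the elements of $A$ are central in $\End_R(\tau)$. As $\cP=\Ass\tau=\Ass H$, part (i) allows us to apply Proposition \ref{criterion} to $N=\tau$ and to $N=H$.

(iii): For $\p\in\Ass C$, let $\Gamma_\p\subseteq C_\p$ be the submodule of elements killed by a power of $\p$. By the Artin--Rees lemma there is a power $q_0$ of $p$ with
\[\p^{q_0}C_\p\cap\Gamma_\p=0\qquad\text{for all }\p\in\Ass C.\]
Let $i(\p)$ be the number of associated primes of $C$ contained in $\p$. We claim that $z^{q_0^{i(\p)}}\in\rho(A)_\p$ for each $\p\in\Ass C$. Given this, (i) shows that $q=q_0^{|\Ass C|}$ works.

We induce on $i=i(\p)$. Localize at $\p$; we may assume $M\neq0$, so that $\p\in\Ass H$. By induction, $w=z^{q_0^{i-1}}$ lies in $\rho(A)_\q$ for all $\q\in\Ass C\setminus\{\p\}$. Use Lemma \ref{socle} to write $w=r+\nu$ with $r\in R$ and $\nu H\subseteq\p H$, and set $g=\nu^{q_0}$. Then $gH\subseteq\p^{q_0}H$, so the image of $\psi_g$ lies in $\p^{q_0}C$.

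On the other hand $g\in\rho(A)_\q$ for all $\q\in\Ass C\setminus\{\p\}$, so the submodule $\psi_g(K)$ of $C$ vanishes at these primes. It is therefore contained in $\Gamma_\p$, and hence is zero. By Proposition \ref{basic}(iv), the central element $g$ is in the image of $\rho$. Thus $w^{q_0}=r^{q_0}+g$ lies in $\rho(A)$.
\end{proof}

\begin{corollary}\label{reflexive}
Let $M$ be a $C$-reflexive $R$-module.
\begin{enumerate}
\item The map $\sigma\colon\End_R(\tau_C(M))\to\cZ(M)$ is a universal homeomorphism, and it is bijective if and only if it is so at each prime in $\Ass C$. In characteristic $p$ its image contains all $q$th powers, with $q$ as in Theorem \ref{main}.
\item If $M_\p$ has the double centralizer property for each $\p\in\Ass C$, then $\sigma$ is bijective. The converse holds if $C_\p$ is the injective hull of the residue field of $R_\p$ for each $\p\in\Ass C$.
\end{enumerate}
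\end{corollary}

\begin{proof}
By Remark \ref{sigma} we have $A=\End_R(\tau)$, so (i) follows from Theorem \ref{main}. The image of $\sigma$ contains the scalars, which gives the first assertion of (ii). Under the last hypothesis $R_\p$ is Artinian. Every endomorphism of $\tau_\p$ then extends to $C_\p$ and so is a scalar, which gives the converse.
\end{proof}

\begin{remark}
The converse in (ii) applies when $C=R$ and $Q(R)$ is Gorenstein, and when $C$ is a canonical module. In the second case it replaces the sufficient condition of \cite[Corollary 3.6]{Lyle} by a necessary and sufficient one. If $\tau_R(M)$ has positive grade, then $M_\p$ and $M^*_\p$ have free summands for all $\p\in\Ass R$. So Theorem \ref{main}(i) and Remark \ref{summand} recover the isomorphism $\End_R(\tau_R(M))\cong\cZ(M^*)$ of \cite{Lindo}.

Comparing idempotents in (i) shows that, for any reflexive $M$, the ring $\End_R(M)$ is a product of two nonzero rings if and only if $\tau_R(M)$ is a direct sum of two nonzero ideals.
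\end{remark}

\begin{corollary}\label{three}
For every $R$-module $M$, the rings $\cZ(\tau_R(M))$, $\cZ(M^*)$ and $\cZ(\tau_R(M^*))$ are connected by canonical universal homeomorphisms.
\end{corollary}

\begin{proof}
Put $N=M^*$. Theorem \ref{main} connects the first ring with $\cZ(N)$ and the third with $\cZ(N^*)$. To connect these two, set
\[A'=\{z\in\cZ(N)\mid z^*\in\cZ(N^*)\}.\]
The modules $N$, $N^*$ and $N^{**}$ all have $\Supp M\cap\Ass R$ as their set of associated primes. Since $N$ is a dual, it is a direct summand of $N^{**}$; in particular $f\mapsto f^*$ is injective on $\End_R(N)$.

The quotient $\cZ(N)/A'$ embeds in $\End_R(N^*)/\cZ(N^*)$. An element $w\in\cZ(N^*)$ equals $z^*$ for some $z\in\End_R(N)$ exactly when $w^*(N)\subseteq N$, and then $z\in A'$. So the cokernel of $A'\to\cZ(N^*)$ embeds in $\Hom_R(N,N^{**}/N)$. Proposition \ref{criterion} therefore applies to both $A'\to\cZ(N)$ and $A'\to\cZ(N^*)$.
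\end{proof}

\section{Principal Rings of Quotients}\label{principal}

The ring $Q(R)$ is Gorenstein if and only if $R_\p$ is Artinian and Gorenstein for each $\p\in\Ass R$. It is a principal ideal ring if and only if $\p R_\p$ is principal for each $\p\in\Ass R$, and then it is Artinian and Gorenstein.

\begin{remark}\label{duals}
If $Q(R)$ is Gorenstein, every dual $X^*$ is reflexive. Indeed, the natural map $X^*\to X^{***}$ is split injective. Its cokernel is thus torsionless, and it vanishes at each associated prime of $R$.
\end{remark}

Alamelu \cite{Alamelu} and Cox \cite{Cox} proved that $Q(R)$ is Gorenstein if all ideals of $R$ have commutative endomorphism rings. We need to know that trace ideals suffice.

\begin{proposition}\label{commutative}
If $\End_R(I)$ is commutative for every trace ideal $I$, then $Q(R)$ is Gorenstein.
\end{proposition}

\begin{proof}
Every trace ideal of a localization of $R$ is the localization of a trace ideal. So we may assume that $(R,\m,k)$ is local of depth zero. The socle $S$ of $R$ equals $\tau_R(k)$, so it is one-dimensional by hypothesis. It remains to show that $\dim R=0$.

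Suppose $\dim R>0$, and define trace ideals by
\[I_0=R,\qquad I_{j+1}=\tau_R(I_j/S).\]
This makes sense: by induction $I_j$ contains $S$ and agrees with $R$ at every nonmaximal prime. Then $I_j/S$ is nonzero and maps onto $k$, so $I_{j+1}$ has the same two properties.

By Proposition \ref{basic}(i), a homomorphism $I_j/S\to R$ is induced by an endomorphism $h$ of $I_j$ that kills $S$. This $h$ is central by hypothesis. Since it kills $S$, the scalar given by Lemma \ref{socle} lies in $\m$, and so $h(I_j)\subseteq\m I_j$. Therefore $I_{j+1}\subseteq\m I_j$ for all $j$. It follows that $S\subseteq\bigcap_j\m^j=0$, a contradiction.
\end{proof}

The modules in the next lemma are the preprojective Kronecker modules.

\begin{lemma}\label{kronecker}
Let $(R,\m,k)$ be local with $\m$ not principal. For each $n\geq1$ there is an $R$-module $N_n$ whose endomorphism ring is commutative of length $1+(n+1)(n+2)$.
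\end{lemma}

\begin{proof}
Choose a quotient ring $\overline R$ of $R$ whose maximal ideal has square zero and $k$-basis $x,y$. Let $N=N_n$ be the $\overline R$-module with generators $e_0,\dots,e_n$ and relations $ye_i=xe_{i+1}$ for $0\le i<n$. Identify $N/\m N$ and $\m N$ with the forms of degrees $n$ and $n+1$ in $k[X,Y]$, so that $e_i$ has class $X^{n-i}Y^i$ and $x,y$ act as $X,Y$.

Let $g\in\End_R(N)$, and let $u_i$ be the class of $g(e_i)$ in $N/\m N$. Then $Yu_i=Xu_{i+1}$, so $Y^nu_0=X^nu_n$. Hence there is a $c\in k$ with $u_i=cX^{n-i}Y^i$ for all $i$. Thus $g$ differs from a scalar by a map $N\to\m N$. These maps form an ideal of square zero, isomorphic to $\Hom_k(N/\m N,\m N)$, with quotient $k$. The assertion follows.
\end{proof}

\begin{theorem}\label{PIR}
The following conditions on $R$ are equivalent.
\begin{enumerate}
\item $Q(R)$ is a principal ideal ring.
\item For every $M$, the map $\rho$ is an isomorphism of $\End_R(\tau_R(M))$ onto $\cZ(M^*)$.
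\item For every $M$, the $R$-algebras $\End_R(\tau_R(M))$ and $\cZ(M^*)$ are isomorphic.
\item $Q(R)$ is Gorenstein, and for every reflexive $M$ the $R$-algebras $\End_R(\tau_R(M))$ and $\cZ(M)$ are isomorphic.
\end{enumerate}
When they hold, $\sigma$ is bijective for every reflexive module, and \eqref{L2} holds for every module.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Let $\p\in\Ass R$. Every module over the Artinian local principal ideal ring $R_\p$ is a direct sum of cyclic modules, and their annihilators form a chain. By Remark \ref{summand}, $\cZ(M^*_\p)$ consists of scalars. So does the endomorphism ring of the principal ideal $\tau_R(M)_\p$. Now apply Theorem \ref{main}(i).

(ii)$\Rightarrow$(iii): This is immediate.

(iii)$\Rightarrow$(iv): Proposition \ref{commutative} shows that $Q(R)$ is Gorenstein, and $\cZ(M)\cong\cZ(M^*)$ for reflexive $M$.

(iv)$\Rightarrow$(i): Suppose $\p\in\Ass R$ and $\p R_\p$ is not principal. Let $N_n$ be the $R_\p$-module of Lemma \ref{kronecker}. Choose an $R$-module $X$ with $X_\p\cong\Hom_{R_\p}(N_n,R_\p)$, and put $M=X^*$. Then $M$ is reflexive by Remark \ref{duals}, and $M_\p\cong N_n$. Over $R_\p$, the length of $\cZ(M)_\p$ is $1+(n+1)(n+2)$. Since $R_\p$ is self-injective, the length of
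\[\End_R(\tau_R(M))_\p=\Hom_{R_\p}(\tau_R(M)_\p,R_\p)\]
is at most that of $R_\p$. For large $n$ this contradicts (iv).

Finally, (ii) and Remark \ref{sigma} show that $\sigma$ is bijective for reflexive modules. Applying this to the reflexive module $M^*$ gives the remaining isomorphism in \eqref{L2}.
\end{proof}

\begin{remark}\label{squarezero}
The Gorenstein condition cannot be omitted from (iv). Over $R=k[x,y]/(x,y)^2$, a torsionless module without free summands is a $k$-vector space, and $k^{**}\cong k^4$. So all reflexive modules are free, and they satisfy \eqref{L1}. Here $\End_R(\tau_R(k))$ is a ring of $2\times2$ matrices, which shows why Corollary \ref{three} uses centers on both sides.
\end{remark}

\section{Torsionless Modules}\label{torsionless}

For $R$-submodules $I,J$ of $Q(R)$, write $(J:I)=\{\eta\in Q(R)\mid\eta I\subseteq J\}$. If $I$ contains a nonzerodivisor, this module is naturally identified with $\Hom_R(I,J)$.

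\begin{theorem}\label{alltorsionless}
The following conditions on $R$ are equivalent.
\begin{enumerate}
\item For every torsionless $M$, the $R$-algebras $\End_R(\tau_R(M))$ and $\cZ(M)$ are isomorphic.
\item $Q(R)$ is a principal ideal ring, and for each maximal ideal $\m$ the ring $R_\m$ is a normal domain or is Gorenstein of dimension at most one.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i): Let $M$ be torsionless. Each $z\in\cZ(M)$ is a scalar at every associated prime of $R$, as in the proof of Theorem \ref{PIR}. Hence $z^*$ is central, by Remark \ref{commutators}. We obtain an injection of $R$-algebras
\[\cZ(M)\longrightarrow\cZ(M^*)\cong\End_R(\tau_R(M)),\]
and we check surjectivity at each maximal ideal $\m$. If $R_\m$ is Gorenstein of dimension at most one, then $M_\m$ is reflexive. If $R_\m$ is a normal domain, then the endomorphisms of its ideals are scalars. In both cases the map is onto.

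(i)$\Rightarrow$(ii): A trace ideal is torsionless, and is its own trace by Proposition \ref{basic}(i). So its endomorphism ring is commutative. Proposition \ref{commutative} and Theorem \ref{PIR} now show that $Q(R)$ is a principal ideal ring.

Condition (i) passes to localizations, so assume that $(R,\m,k)$ is local, and put $Q=Q(R)$. If $\dim R=0$, then $R=Q$ is Gorenstein. Otherwise $\m$ contains a nonzerodivisor $a$. Suppose $R$ is integrally closed in $Q$. Then every nilpotent element lies in $\bigcap_ja^jR=0$, and $Q$ has no nontrivial idempotents, so $R$ is a normal domain.

In the remaining case there is an element $\theta\in Q\setminus R$, integral over $R$, whose annihilator $\q$ in $Q/R$ is prime. We show that $R$ is Gorenstein of dimension one.

\emph{Claim: if $I\subseteq Q$ is finitely generated and contains a nonzerodivisor, and $I_\q$ is not cyclic, then $(R:\q)I\subseteq I$.}

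Since $I_\q$ is not invertible, $\tau_R(I)=I\cdot(R:I)$ is contained in $\q$. As $I$ is torsionless, (i) says that the $R$-subalgebras $(I:I)$ and $(R:\tau_R(I))$ of $Q$ are isomorphic. An $R$-algebra map between such subalgebras is an inclusion, so they are equal. The second contains $(R:\q)$, which proves the claim.

Let $b\in R\setminus\q$ and $I=R+Rb\theta$. The image of $b\theta$ in $Q_\q$ is not in $R_\q$, so $1$ does not generate $I_\q$. Neither does $b\theta$, because an integral element whose inverse lies in $R_\q$ belongs to $R_\q$. Thus $I_\q$ is not cyclic, and the claim gives
\begin{equation}\label{colon}
\theta\in(R:\q)\subseteq R+Rb\theta.
\end{equation}
If $b\in\m$, this forces $\theta\in R$. Hence $\q=\m$. Taking $b=1$ in \eqref{colon}, we get
\[\Ext^1_R(k,R)\cong(R:\m)/R\cong k.\]

Suppose $\dim R>1$, and choose $c\in\m$ that is not nilpotent modulo $a$. For large $n$ neither of $a$ and $c^n$ is a multiple of the other, so $(a,c^n)$ is not principal. The claim gives $a\theta\in\bigcap_n(a,c^n)=aR$, whence $\theta\in R$, a contradiction. So $R$ is Cohen--Macaulay of dimension one and type one, that is, Gorenstein.
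\end{proof}

\section{One-Dimensional Gorenstein Rings}\label{gorenstein}

Over a one-dimensional Gorenstein local ring, torsionfree modules are reflexive. We first show that the two rings in Corollary \ref{reflexive} can differ even after their nilradicals are factored out.

\begin{example}\label{cusp}
Let $k$ be a field, $V=k[[t]]$, $D=k[[t^2,t^3]]$ and $F=k((t))$. The ring
\[R=D[x,y]/(x^2,y^2)\]
is a one-dimensional complete intersection with $Q=Q(R)=F[x,y]/(x^2,y^2)$. Let $N$ be the $Q$-module $N_1$ of Lemma \ref{kronecker}. It has an $F$-basis consisting of $e_0$, $e_1$ and
\[f_0=xe_0,\qquad f_1=ye_0=xe_1,\qquad f_2=ye_1.\]
The ring $\End_Q(N)$ is commutative, and its action on $N/(x,y)N$ defines a homomorphism $\pi\colon\End_Q(N)\to F$ with kernel of square zero.

For $a\in V$ write $a_j$ for the coefficient of $t^j$, and set
\[M=\{ae_0+be_1+c_0f_0+c_1f_1+c_2f_2\mid a,b,c_0,c_1\in V,\ c_2\in a_1t^{-1}+V\}.\]
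This set is stable under $x$ and $y$. It is stable under $D$ because $(da)_1=d_0a_1$ for $d\in D$. So $M$ is a finitely generated torsionfree, hence reflexive, $R$-module. It spans $N$, so $\End_R(M)$ is a subring of $\End_Q(N)$ and equals $\cZ(M)$.

Let $\phi\in\End_Q(N)$ send $e_0$ to $f_2$ and $e_1$ to $0$, and put $z=t+t^{-1}\phi$. Applying $z$ replaces the coordinates $a$ and $c_2$ by $ta$ and $tc_2+t^{-1}a$, and multiplies the others by $t$. Since $(ta)_1=a_0$ and $tc_2+t^{-1}a\in a_0t^{-1}+V$, we have $zM\subseteq M$. Thus $\pi(\cZ(M))$ contains $D[t]=V$. Being integral over $D$, it equals $V$.

Since $Q$ is self-injective, an element $g$ in the image of $\sigma$ acts on $N$ as some scalar $a+bx+cy+dxy\in Q$. From $ge_0=ae_0+bf_0+cf_1\in M$ we get $a\in V$ and $a_1=0$, that is, $\pi(g)\in D$. Hence, modulo nilradicals, $\sigma$ is the inclusion
\[k[[t^2,t^3]]\subsetneq k[[t]].\]
\end{example}

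A module $M$ is \emph{rigid} if $\Ext^1_R(M,M)=0$. Lindo proved that, over the rings of this section, a faithful rigid torsionfree module has a free summand if $\cZ(M)$ is Gorenstein \cite[Theorem 6.4]{Lindo}. Dey and Lyle \cite{DL} weakened the condition on the center, still for faithful modules. Some condition is needed, because the Huneke--Wiegand conjecture is false \cite{CGI,Pham}. We keep Lindo's condition and drop faithfulness.

\begin{theorem}\label{rigid}
Let $R$ be a one-dimensional Gorenstein local ring and $M$ a nonzero torsionfree rigid module. If $\cZ(M)$ is Gorenstein, then $\cZ(M)=R/\Ann_R(M)$, and this module is a direct summand of $M$.
\end{theorem}

\begin{proof}
Write $B=\cZ(M)$ and $\tau=\tau_R(M)$. Let $\p$ be a minimal prime of $R$ with $M_\p\neq0$, and let $\overline R$ be the image of $R_\p$ in $B_\p$. By Lemma \ref{socle}, $B_\p$ is local with the same residue field as $\overline R$, and its maximal ideal maps $M_\p$ into $\p M_\p$. Hence $\Soc\overline R\subseteq\Soc B_\p$. As $B_\p$ is Gorenstein, $\overline R$ has a simple socle and is self-injective. An element of $M_\p$ not killed by this socle generates a copy of $\overline R$, which splits off. By Remark \ref{summand}, $B_\p=\overline R$. So $\sigma$ is bijective, by Corollary \ref{reflexive}(ii).

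The rest of the argument is that of \cite[Theorem 6.4]{Lindo}. We have $B\cong\End_R(\tau)=\tau^*$ and $\tau$ is reflexive, so $\tau\cong B^*$ as $B$-modules. The module $B^*$ is a canonical module for the semilocal Gorenstein ring $B$; see \cite[Theorem 3.3.7]{BH}. Thus $\tau\cong B$. All maps $M\to\tau$ are $B$-linear by Remark \ref{sigma}, so there is a $B$-linear surjection $M^n\to B$. It splits, and therefore $B$ is a rigid $R$-module.

If $X$ is a rigid torsionfree $R$-module, then $X\otimes_RX^*$ is torsionfree; see \cite[Theorem 5.9]{HJ} and \cite[Remark 6.2]{Lindo}. The multiplication map $B\otimes_RB^*\to B^*$ is onto, and it is bijective at each minimal prime $\p$ because $B_\p$ is a quotient of $R_\p$. So it is bijective. Counting minimal generators shows that $B$ is cyclic, that is, $B=R/\Ann_R(M)$. In particular $B$ is local, so one component $M\to B$ of the surjection above is onto, and it splits.
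\end{proof}

The summand need not be free, as $M=R/(x)$ over $R=k[[x,y]]/(xy)$ shows.

Corollary \ref{reflexive} reduces the bijectivity of $\sigma$ for a given reflexive module to local rings of depth zero. Remark \ref{squarezero} shows that such a ring may satisfy \eqref{L1} simply because it has no nonfree reflexive modules. We do not know whether this is the only exception to Theorem \ref{PIR}.

\begin{Question}
Let $R$ be a local ring of depth zero that has a nonfree reflexive module. If $\sigma$ is bijective for all reflexive modules, must $R$ be a principal ideal ring?
\end{Question}

By Theorem \ref{PIR} the answer is yes when $R$ is Gorenstein.

\end{document}
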